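# Bad Triangle Transversals in Complete Graphs: Below the Factor Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bad Triangle Transversal problem (BTT), one selects as few edges of a signed graph as possible so that every triangle with exactly one negative edge is hit. On complete graphs the best known approximation ratio has been 2, and the natural linear program has integrality gap 2. We give a deterministic polynomial-time 1.543-approximation for complete graphs. We also show that the Correlation Clustering (CC) optimum is at most $\sqrt2$ times the BTT optimum, improving the factor $3/2$ of Adriaens and Tatti. Combined with recent algorithms for CC, this gives a 1.961-approximation for BTT in near-linear time.

## 1 Introduction

In a signed graph, each edge records either similarity (positive) or dissimilarity (negative). A triangle is *bad* if two of its edges are positive and one is negative. A *cover* is a set of edges meeting every bad triangle. BTT asks for a cover of minimum size, and we denote this size by $\mathrm{OPT}_\Delta$.

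Bad triangles are the smallest obstacles to clustering. CC asks for a partition of the vertices with the fewest *disagreements*, meaning positive edges between clusters and negative edges inside clusters [5]. We denote its optimum by $\mathrm{OPT}_{\rm CC}$. The disagreements of any partition form a cover, so $\mathrm{OPT}_\Delta\le \mathrm{OPT}_{\rm CC}$.

Adriaens and Tatti [2] gave simple 2-approximations for BTT, including a $(2+\epsilon)$-approximation in $\widetilde O(\epsilon^{-7}m^{3/2})$ time for complete graphs with $m$ positive edges. They showed that on general graphs the problem is as hard to approximate as Vertex Cover, and they asked whether the factor 2 can be beaten on complete graphs. We show that it can.

### 1.1 Results for complete graphs

**Theorem 1.1.** *Let $R=(15-\sqrt{33})/6=1.5425\ldots$. For every fixed $\epsilon>0$, BTT on complete graphs has a deterministic polynomial-time $(R+\epsilon)$-approximation.*

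To our knowledge, no constant ratio below 2 was known. The algorithm repeatedly cuts off a set of vertices around a pivot. Unlike an algorithm for CC, it need not turn that set into a cluster. It may instead solve BTT almost optimally inside the set. All inequalities in the analysis are proved by hand.

The exponent of the running time depends on $\epsilon$ through the regularity lemma, so Theorem 1.1 is of theoretical interest. Corollary 1.3 gives a weaker ratio in near-linear time.

#### 1.1.1 Connections to MinSTC+

On complete graphs, BTT is the strong triadic closure problem with edge insertions, MinSTC+ [18, 19]. Theorem 1.1 therefore applies to that problem too. In the variant MinSTC, only positive edges may be selected, and a constant ratio below 2 is UGC-hard [1]. Under the Unique Games Conjecture, allowing insertions thus makes the problem strictly easier to approximate.

#### 1.1.2 Connections to CC

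Let $\rho$ be the supremum of $\mathrm{OPT}_{\rm CC}/\mathrm{OPT}_\Delta$ over complete graphs. Veldt [19] proved $\rho\le2$, and Adriaens and Tatti [2] proved $\rho\le 3/2$. Cao and Xu [9] showed $\rho\ge10/9$. They also observed that a $c$-approximation for CC is a $c\rho$-approximation for BTT. With the best known value $c=1.3865+\epsilon$ [14], the bound $3/2$ gives only $2.08$. We lower it.

**Theorem 1.2.** *Given a cover $F$ of a complete graph, a clustering with at most $\sqrt2\,|F|$ disagreements can be found in deterministic polynomial time. In particular, $\mathrm{OPT}_{\rm CC}\le\sqrt2\,\mathrm{OPT}_\Delta$.*

García-Soriano and Schohn [14, Section 1.1] combine their rounding with the solver of Cao et al. [8]. The result is a randomized $(1.3865+\epsilon)$-approximation for CC in $\widetilde O(2^{\mathrm{poly}(1/\epsilon)}n)$ time, given adjacency lists of the positive edges. In $O(n+m)$ further time we can either list the disagreements or, if there are more than $m$, return all positive edges. Since $1.3865\sqrt2<1.961$, we obtain the following.

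**Corollary 1.3.** *BTT on complete graphs with $n$ vertices and $m$ positive edges has a randomized $1.961$-approximation running in $\widetilde O(n+m)$ time.*

Theorems 1.1 and 1.2 do not depend on [8, 14].

## 2 Other Related Work

The analysis of pivot algorithms by triangles is due to Ailon et al. [3], and the deterministic choice of a good pivot to van Zuylen and Williamson [20]. Cohen-Addad et al. [12] went below the factor 2 for CC by combining pivots with the Sherali–Adams hierarchy and the conditioning technique of [6, 17]. Cao et al. [7] offset expensive triangles by using that the covariance matrix at a pivot is positive semidefinite. García-Soriano and Schohn [14] turned this into an explicit sum of variances. We use all of these ideas, as well as the round-or-cut method [10], which was applied to CC in [11].

These roundings rely on the transitivity of "being in the same cluster", which covers lack. A cover may contain exactly one edge of an all-positive triangle. We deal with this through a second kind of pivot step. Its subroutine adapts the regularity approach to edge deletion problems of Alon, Shapira and Sudakov [4], and uses additive approximation of dense constraint satisfaction problems as in [13].

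## 3 Approximation Algorithms

From now on $G=(V,E^+,E^-)$ is complete. The lemmas are proved in the Appendix.

### 3.1 Preliminaries

For $S\subseteq V$, let $\nu(S)$ be the number of negative edges inside $S$.

**Lemma 3.1.** *For every fixed $\xi>0$, a deterministic polynomial-time algorithm finds a cover of size at most $\mathrm{OPT}_\Delta+\xi\,\nu(V)$.*

Let $\mathrm{val}(S)$ be the size of the cover that this algorithm returns on $G[S]$.

A *$k$-local distribution* on a family of variables assigns a joint distribution to every set of at most $k$ variables, consistently on intersections. A *$k$-local solution* is a $k$-local distribution on the indicators of $e\in F$, under which every bad triangle is covered with probability 1. For fixed $k\ge3$, these solutions form a polytope with a description of polynomial size.

Write $x_e=\Pr[e\in F]$. Every actual cover gives a $k$-local solution, and by Lemma 3.1 that solution satisfies

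$$\sum_{e\subseteq S}x_e\ \ge\ \mathrm{val}(S)-\xi\,\nu(S)\qquad\text{for all }S\subseteq V.\tag{1}$$

Local distributions are turned into true ones as follows.

**Lemma 3.2** ([6, 17]). *For all $L$ and $\xi>0$ there is a $k$ with the following property. Take a $k$-local distribution on $N$ variables with at most $L$ values each. For a set $J$ of at most $k-2$ variables, let $\mu_J$ first sample $J$ and then sample the other variables independently from their conditional marginals. Every $\mu_J$ preserves the single-variable marginals. For some $J$, the total variation distances between the pair marginals of $\mu_J$ and the given ones sum to at most $\xi N^2$.*

We use the constants

$$\gamma=R-1=0.5425\ldots,\qquad \beta=2-R=0.4574\ldots,\qquad g=\beta/\gamma=0.8430\ldots$$

They satisfy

$$\beta+\gamma=(1+g)\gamma=1,\qquad R(1+g)=2+g,\qquad R-2\beta=4(1-g).\tag{2}$$

The last identity is equivalent to $3R^2-15R+16=0$. For $z\in[0,1]$, put

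$$\psi(z)=\max\{0,\ g-(2+g)z+\tfrac43z^2\},\qquad \eta(z)=1-\psi(z)/g .$$

The function $\psi$ is convex and nonincreasing, and it vanishes on $[3/8,1]$. Moreover,

$$gz\ \le\ g\,\eta(z)\ \le\ (2+g)z-\tfrac43z^2.\tag{3}$$

### 3.2 Two pivot steps

Let $U$ be the set of remaining vertices. A *move* chooses a nonempty $S\subseteq U$ and selects all positive edges between $S$ and $U\setminus S$. It then covers $G[S]$ in one of two ways.

- A *cluster move* selects all negative edges inside $S$.
- A *piece move* selects the cover of $G[S]$ given by Lemma 3.1.

The *budget* of a move is the sum of $x_e$ over the edges of $G[U]$ that *touch* $S$, that is, have an endpoint in $S$. Its *surplus* is $(R+\epsilon)$ times its budget, minus the number of selected edges.

Let $A_e$ be the indicator of $e\notin F$ if $e$ is positive, and of $e\in F$ if $e$ is negative. Put $y_e=\mathbb E A_e$. For a pivot $u\in U$ we consider two random moves. In both, $S$ contains $u$.

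**Cluster step.** Sample the variables $A_{uv}$. A positive neighbor $v$ joins $S$ if $A_{uv}=1$. A negative neighbor $v$ joins if $A_{uv}=1$ and an independent coin of bias $\frac23x_{uv}$ succeeds. Make a cluster move.

**Piece step.** Draw $\theta\in(0,1)$ uniformly. All positive neighbors join $S$. A negative neighbor $v$ joins if $\theta<\eta(x_{uv})$. Make a piece move.

The *gain* of an edge $e$ is zero if $e$ does not touch $S$. Otherwise it is given by the following table.

| | both ends in a cluster | both ends in a piece | exactly one end in $S$ |
|---|---|---|---|
| $e\in E^+$ | $Rx_e$ | $\gamma x_e$ | $Rx_e-1$ |
| $e\in E^-$ | $Rx_e-1$ | $\gamma x_e$ | $Rx_e$ |

The middle column reflects (1): up to a small error, an edge inside a piece costs $x_e$.

Let $\Gamma(e\mid u)$ be the expected gain of $e$ in the cluster step at $u$, plus $g$ times its expected gain in the piece step at $u$. This involves the joint law of at most two variables $A_{uv}$, so it is well defined for a local solution.

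The total gain of a triangle can be negative. We compensate with a variance. Put

$$Z_e=f_e\,(A_e-y_e),\qquad f_e=\sqrt{2+\beta x_e/y_e}=\sqrt{R+\beta/y_e}$$

for positive edges with $y_e>0$, and put $f_e=Z_e=0$ for all other edges.

**Lemma 3.3.** *Every edge $uv$ satisfies $\Gamma(uv\mid u)\ge\frac12\mathbb E Z_{uv}^2$.*

**Lemma 3.4.** *Take a triangle $uvw$ and any distribution of $F$ on its three edges. If the triangle is bad, assume that it is covered with probability 1. Then*

$$\Gamma(vw\mid u)+\Gamma(uw\mid v)+\Gamma(uv\mid w)\ \ge\ \mathbb E\,[Z_{uv}Z_{uw}+Z_{uv}Z_{vw}+Z_{uw}Z_{vw}].$$

Summing over all ordered pairs and all triangles in $U$ gives

$$\sum_{u}\sum_e\Gamma(e\mid u)\ \ge\ \frac12\sum_u\ \sum_{v,w\ne u}\mathbb E[Z_{uv}Z_{uw}].\tag{4}$$

For a true distribution, the right side is a sum of variances, so some move has nonnegative total gain. The next lemma shows that the errors from Lemmas 3.1 and 3.2 cost only $\epsilon$ in the ratio.

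**Lemma 3.5.** *For every rational $\epsilon\in(0,1]$ there are an integer $k$, a rational $\xi>0$ and a deterministic polynomial-time procedure that does the following. Given a $k$-local solution and a nonempty $U\subseteq V$, it returns either a set violating (1) or a move with nonnegative surplus.*

### 3.3 The algorithm

> **Algorithm 1: Rounding a $k$-local solution.**
> 1. Set $U\leftarrow V$ and $C\leftarrow\emptyset$.
> 2. While $U\neq\emptyset$, call the procedure of Lemma 3.5.
>    - If it returns a set violating (1), report that set and stop.
>    - Otherwise, add the edges selected by the move to $C$ and set $U\leftarrow U\setminus S$.
> 3. Return $C$.

*Proof of Theorem 1.1.* We may assume that $\epsilon\in(0,1]$ is rational. Suppose Algorithm 1 returns $C$. The chosen sets partition $V$. A bad triangle inside one part is covered by construction. Any other bad triangle has a positive edge between two parts, because its positive edges connect its three vertices. So $C$ is a cover. Each edge lies in the budget of exactly one move, and hence $|C|\le(R+\epsilon)\sum_e x_e$.

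For $K=0,\dots,\binom n2$, let $Q_K$ be the polytope of $k$-local solutions satisfying (1) and $\sum_ex_e\le K$. Its inequalities have polynomial encoding length. Given a separation oracle, the ellipsoid method therefore either finds a point that the oracle accepts or correctly declares $Q_K$ empty, in polynomial time [15].

We answer a query by first checking the polynomially many constraints other than (1), and then running Algorithm 1. Either we obtain a violated inequality, or we obtain a cover of size at most $(R+\epsilon)K$ and end the run. For $K=\mathrm{OPT}_\Delta$ the polytope is nonempty, so the second outcome must occur. We return the smallest cover found over all $K$. ∎

## 4 From Covers to Clusters

We now turn to Theorem 1.2. Put $\kappa=\sqrt2-1$. Call an edge *strong* if it lies in $E^+\setminus F$, and *far* if it lies in $E^-\setminus F$. Since $F$ is a cover, two vertices with a common strong neighbor are never far.

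As in [2], we pivot and charge disagreements to the edges of $F$. The difference is that the inclusion probability of an edge depends on its surroundings. For $uv\in F$, we count the vertices $w\in U\setminus\{u,v\}$ in three ways.

- $c(uv)$ counts those for which both $uw$ and $vw$ are strong.
- $h(uv)$ counts those for which one is strong and the other is far.
- $m(uv)-1$ counts those for which neither is far and at least one lies in $F$.

Define

$$\sigma(uv)=\max\{\kappa(c+h)-c,\ \ \kappa(c+h+m)-h\}.$$

Call $uv$ *low* if the first term attains the maximum, and *high* otherwise.

> **Algorithm 2: One clustering step with pivot $u\in U$.** Form a cluster from $u$ by adding each other $v\in U$ independently, with the following probability $p_{uv}$.
>
> | strong | far | $F\cap E^+$, low | $F\cap E^+$, high | $F\cap E^-$, low | $F\cap E^-$, high |
> |---|---|---|---|---|---|
> | $1$ | $0$ | $0$ | $1/2$ | $1/2$ | $1$ |

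In this section, an edge of $G[U]$ that touches the cluster has *gain*

$$\sqrt2\cdot\mathbf 1[e\in F]-\mathbf 1[e\text{ is a disagreement}],$$

and all other edges have gain zero. The sums below range over the edges of $F$ inside $U$.

**Lemma 4.1.** *The expected total gain, summed over all pivots $u\in U$, is at least $\sum_e\sigma(e)$.*

A single term $\sigma(e)$ can be negative, but only if $c(e)$ and $h(e)$ are both positive. In that case $e$ is a diagonal of a strong path with far endpoints, and the two diagonals of such a path compensate for each other.

**Lemma 4.2.** $\sum_e\sigma(e)\ge0$.

*Proof of Theorem 1.2.* By the two lemmas, some pivot has nonnegative expected gain. The method of conditional expectations finds a cluster with nonnegative gain. Remove it, recompute the counts, and repeat. Every edge is accounted for in exactly one step, so there are at most $\sqrt2\,|F|$ disagreements. ∎

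## 5 Conclusions

BTT on complete graphs can be approximated within 1.543, and $10/9\le\rho\le\sqrt2$. We have not determined $\rho$, and our ratio does not match the $1.387$ known for CC.

Retuning the parameters cannot lower $R$ in Lemma 3.4. To see this, treat $R<5/3$, $g$ and the value $f$ of $f_e$ at $y_e=1/2$ as free, and consider three triangles.

- A positive triangle with $y=(1,1,\frac12)$ forces $g(R-1)\ge2-R$.
- A positive triangle whose three edges lie in $F$ together with probability $\frac12$, and otherwise all lie outside $F$, forces $f^2\le R+2g(R-1)$.
- A bad triangle covered by one uniformly random positive edge forces $f^2\ge(2g+1)(4-2R)$.

Together these give $3R^2-15R+16\le0$.

**Open Question.** *Can BTT on complete graphs be approximated as well as CC, or at least within $3/2$? Is $\rho=10/9$?*

## Appendix A. Proofs

### Proof of Lemma 3.1

Write $\nu=\nu(V)$ and assume $\nu>0$. Let $F^*$ be an optimal cover, so that $|F^*|\le\nu$. Fix $\tau\in(0,1/10)$ with $32\tau+512\tau^2\le\xi$.

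**Case 1: $\nu>\tau^2n^2$.** It suffices to achieve additive error $\zeta n^2$, where $\zeta=\xi\tau^2$.

A *template* on $L$ labels declares some pairs $(\{i,j\},s)$ *admitted*, where $i\ne j$ are labels and $s$ is a sign. We require that $(\{i,j\},+)$, $(\{i,l\},+)$ and $(\{j,l\},-)$ are never all admitted. Given a labeling of $V$, the edges whose labels and sign are not admitted form a cover.

We claim that some template on at most $L_0(\zeta)$ labels, with some labeling, gives a cover of size at most $|F^*|+\zeta n^2/2$. If $n\le L_0$, give each vertex its own label and admit the edges outside $F^*$.

Otherwise, let $d>0$ be small and apply the two-color regularity lemma [16] to the positive and negative edges of $G-F^*$. It gives an equitable partition into $L$ classes, where $1/d\le L\le L_0$ and $L_0$ depends only on $d$, such that all but $dL^2$ pairs of classes are $d$-regular in both colors. Admit $(\{i,j\},s)$ if the pair of classes is regular in both colors and has density at least $3d$ in color $s$.

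Three classes joined by $d$-regular pairs of density at least $3d$ span a triangle. Since $G-F^*$ has no bad triangle, we have defined a template. Only $O(d)n^2$ edges of $G-F^*$ are not admitted, which proves the claim for small enough $d$.

The algorithm tries all of the constantly many templates. For each, it solves the linear program that minimizes the expected number of non-admitted edges over local distributions on labelings. By Lemma 3.2, if the locality is a large enough constant, some $\mu_J$ exceeds the value of this program by at most $\zeta n^2/2$ in expectation. Enumerate $J$ and its labels, and fix the remaining labels by conditional expectations.

**Case 2: $\nu\le\tau^2n^2$.** Here $n>10$. Let $d^+$ and $d^-$ denote positive and negative degrees. Form one cluster $\{v:d^-(v)\le d^+(v)\}$, leave all other vertices as singletons, and return the disagreements.

Let $D=F^*\cup E^-$, whose degrees sum to at most $4\nu$. Let $X=\{v:\deg_D(v)\ge n/4\}$ and $W=V\setminus X$. Then $|X|\le16\nu/n\le16\tau^2n$. The cluster contains $W$, so the output has size at most

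$$\nu(W)+\sum_{w\in X}\min\{d^+(w),d^-(w)\}+|X|^2.$$

Any two vertices of $W$ are joined to a common vertex by edges outside $D$. Hence $F^*$ contains every negative edge inside $W$.

Next, every vertex $w$ satisfies $\deg_{F^*}(w)\ge\min\{d^+(w),d^-(w)\}-2\tau n$. This is clear if at most $2\tau n$ edges at $w$ lie outside $D$. Otherwise, some edge $wu\notin D$ has $\deg_D(u)\le4\nu/(2\tau n)\le2\tau n$. Then $F^*$ contains every negative edge $wv$ with $uv\notin D$, and the bound follows.

Summing these degrees over $X$ counts at most $|X|^2$ edges twice. So the output exceeds $|F^*|$ by at most

$$2\tau n|X|+2|X|^2\le(32\tau+512\tau^2)\nu\le\xi\nu.\qquad∎$$

### Proof of Lemma 3.2

We recall the standard argument. Choose variables $X_0,\dots,X_{k-1}$ uniformly and independently. By the chain rule for mutual information,

$$\sum_{j=1}^{k-1}I(X_0;X_j\mid X_1,\dots,X_{j-1})\le\ln L.$$

So for some $J$, the mutual information of a pair conditioned on $J$ is on average at most $(\ln L)/(k-1)$. By the inequalities of Pinsker and Jensen, the average total variation distance is at most $\sqrt{(\ln L)/(2k-2)}$. ∎

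### Proof of Lemma 3.3

Write $x=x_{uv}$ and $y=y_{uv}$. If $uv$ is positive, its expected gain is $\gamma x$ in both steps, so $\Gamma(uv\mid u)=x$. Also $\mathbb EZ_{uv}^2=x(2y+\beta x)\le2x$.

If $uv$ is negative, then $Z_{uv}=0$. The cluster step gives $Rx-\frac23x^2\ge0$, and the gain in the piece step is nonnegative. ∎

### Proof of Lemma 3.4

Number the edges $1,2,3$. The gain of an edge always refers to the opposite vertex as pivot. Let $T$ be the left side minus the right side. We must show $T\ge0$.

For a negative edge we write $z_i$ for $x_i=y_i$. In the cluster step, the pivot takes its neighbor along this edge with probability $q_i=\frac23z_i^2$.

For a positive edge, $Rx_i-1=\gamma x_i-y_i\ge-y_i$. If $\pi,\pi'$ indicate that its endpoints join a cluster, then its gain is

$$(Rx_i-1)(\pi+\pi')+(2-Rx_i)\pi\pi'.\tag{5}$$

#### Signs $(+,+,+)$

For $\{i,j,l\}=\{1,2,3\}$, let $C_i=\mathrm{Cov}(A_j,A_l)$. Then $C_i\le\min\{x_jy_l,\ x_ly_j\}$. Let $P_r$ be the probability that exactly $r$ of three *independent* events with probabilities $x_1,x_2,x_3$ occur.

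The piece steps contribute $\beta\sum_i x_i=\beta(P_1+2P_2+3P_3)$. If the $A_i$ were independent, the cluster steps would contribute $(R-2)P_1+2\gamma P_2$. By (5), therefore,

$$T=2P_2+3\beta P_3-R\sum_ix_iC_i-\sum_i(f_jf_l-2)C_i.$$

First,

$$\sum_ix_iC_i\le\frac12\sum_ix_i(x_jy_l+x_ly_j)=P_2.$$

Second, $(f_jf_l-2)C_i\le\beta x_jx_l$. To see this, assume $y_l\le y_j$. If $y_l=0$, then $C_i=0$. Otherwise $0\le f_jf_l-2\le\beta x_l/y_l$ and $C_i\le x_jy_l$.

Finally, $\sum_ix_jx_l=P_2+3P_3$. Since $R+\beta=2$, we get $T\ge0$.

#### Signs $(+,+,-)$

Let edge 3 be negative. Put $z=z_3$, $Y=y_1+y_2$, $t=\mathbb E[A_1A_2]$ and $s_j=\mathbb E[A_jA_3]$. The covering assumption says that $A_1A_2\le A_3$, so $t\le s_j\le z$.

The piece steps contribute $\beta(z+2-Y)-\psi(z)Y$. In the cluster steps, edge 3 gains $Rz(Y-t)-t$. By (5), edge 2 gains

$$(Rx_2-1)y_1+\tfrac23z\,[s_1+(Rx_2-1)(z-s_1)]\ \ge\ (Rx_2-1)y_1+\tfrac23t^2-\tfrac23y_2(z-t).$$

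Edge 1 is symmetric. Since $t\le Y/2$, we have $R(Y-t)\ge\frac23Y$. The sum of these bounds is therefore nondecreasing in $z$. Setting $z=t$ gives $T\ge\Phi(t)$, where

$$\Phi(t)=\beta(t+2-Y)-\psi(t)Y+Rt(Y-t)-t+\gamma Y-2Ry_1y_2+\tfrac43t^2-f_1f_2(t-y_1y_2).$$

For fixed $y_1\ge y_2$, the function $\Phi$ is concave, because $\psi$ is convex and $R>4/3$. So it suffices to check the endpoints of the range $\max\{0,Y-1\}\le t\le y_2$.

We need two facts. First, if $y_1y_2>0$, the Cauchy–Schwarz inequality gives

$$f_1f_2\ \ge\ R+\beta/\sqrt{y_1y_2}\ \ge\ R+2\beta/Y.\tag{6}$$

Second, for $t\in[0,1]$,

$$\omega(t):=g-2t+\tfrac43t^2-(1+t)\psi(t)\ \ge\ 0.\tag{7}$$

Indeed, if $\psi(t)>0$ then $\omega(t)=t(g-\psi(t))\ge0$. If $\psi(t)=0$, then $\omega(t)$ is the value of a quadratic with negative discriminant, since $g>3/4$.

*(a) $t=0$ and $Y\le1$.* This includes the case $y_2=0$. By (6) and (2),

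$$\begin{aligned}\Phi(0)&=2\beta-(\beta+g-\gamma)Y-(2R-f_1f_2)y_1y_2\\&\ge\ 2\beta-(\beta+g-\gamma)-\tfrac14(R-2\beta)=0.\end{aligned}$$

*(b) $t=Y-1>0$.* Now $y_1y_2=t+x_1x_2$, and

$$\Phi(t)=1-g+\omega(t)-(2R-f_1f_2)x_1x_2.$$

By (6) and $\beta\le R-2\beta$,

$$2R-f_1f_2\le R-2\beta+2\beta t\le(R-2\beta)(1+2t).$$

Also $x_1x_2\le(1-t)^2/4$ and $(1+2t)(1-t)^2\le1$. So the subtracted term is at most $(R-2\beta)/4=1-g$, and (7) gives $\Phi(t)\ge0$.

*(c) $t=y_2>0$.* Here $f_1f_2(t-y_1y_2)\le f_2^2\,t\,x_1=(Rt+\beta)x_1$. This yields

$$\Phi(t)\ \ge\ \beta+\gamma y_1-2t+\tfrac43t^2-(y_1+t)\psi(t).$$

The bound is affine in $y_1\in[t,1]$. At $y_1=1$ it equals $1-g+\omega(t)\ge0$. At $y_1=t$ it equals

$$\beta-(1+\beta)t+\tfrac43t^2-2t\psi(t).$$

If $\psi(t)=0$, this is at least $0.45-1.46t+\frac43t^2$. If $\psi(t)>0$, then $t\le3/8$ and it equals

$$\beta-(1+\beta+2g)t+\left(\tfrac{16}3+2g-\tfrac83t\right)t^2\ \ge\ 0.45-3.15t+6t^2.$$

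Both quadratics have negative discriminant, so they are positive.

#### Signs $(+,-,-)$

The right side is zero. Let edge 1 be positive, with values $x$ and $y=1-x$. Assume $z_2\ge z_3$ and write $\eta_j=\eta(z_j)$. The piece steps contribute

$$g\,[\gamma x\eta_2-y(\eta_2-\eta_3)+z_2(R-\eta_3)+z_3(R-\eta_2)].$$

In the cluster steps, the three edges gain at least $-y(q_2+q_3)$, $Ryz_2-q_3$ and $Ryz_3-q_2$. The resulting lower bound on $T$ is affine in $y$, so we check $y=0$ and $y=1$.

At $y=0$ we use $\eta_2\ge z_2\ge(z_2+z_3)/2$. The bound is at least

$$\beta(\eta_2+z_2+z_3)-q_2-q_3\ \ge\ \left(\tfrac32\beta-\tfrac23\right)(z_2+z_3)\ \ge\ 0.$$

At $y=1$, by (2), the bound equals

$$\sum_{j=2,3}\left[(2+g)z_j-\tfrac43z_j^2\right]-g(\eta_2-\eta_3+z_2\eta_3+z_3\eta_2).$$

By (3), this is at least $g(2\eta_3-z_2\eta_3-z_3\eta_2)\ge g(\eta_3-z_3)\ge0$.

#### Signs $(-,-,-)$

The right side is zero, and all gains in the piece steps are nonnegative. Let $z_1\ge z_2\ge z_3$. In the cluster step, edge $i$ gains at least $Rz_i\max\{q_j,q_l\}-\frac49z_jz_l\min\{z_j,z_l\}$. Hence

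$$T\ \ge\ \tfrac23R\,(z_1z_2^2+z_2z_1^2+z_3z_1^2)-\tfrac49\,(z_1z_2^2+z_1z_3^2+z_2z_3^2).$$

Comparing the two brackets term by term gives $T\ge0$. ∎

### Proof of Lemma 3.5

All vertices and edges below lie in $G[U]$, and all constants in $O(\cdot)$ are absolute. We will choose a rational $\delta\le\epsilon/6$, then $\xi$, and then $k\ge3$ according to Lemma 3.2 with $L=2$.

**Removing extreme values.** Set $\tilde A_e=0$ if $y_e<\delta$, set $\tilde A_e=1$ if $y_e>1-\delta$, and set $\tilde A_e=A_e$ otherwise. A tilde marks quantities computed from these variables. We have

$$\tilde x_e\in\{0,1\}\cup[\delta,1-\delta],\qquad |\tilde x_e-x_e|\le\delta,\qquad x_e\ge(1-\delta)\tilde x_e,\qquad \tilde Z_e^2\le3/\delta.$$

We run both pivot steps with the modified variables.

A bad triangle may now violate $\tilde A_1\tilde A_2\le\tilde A_3$, with probability at most $3\delta$. For the analysis of this triangle, replace $\tilde A_3$ by $\max\{\tilde A_3,\tilde A_1\tilde A_2\}$. This restores the hypothesis of Lemma 3.4 and leaves its right side unchanged. It changes the left side by $O(\delta)$, because $\eta$ is Lipschitz. Therefore (4) holds for the modified variables up to an error $O(\delta)b$, where $b$ is the number of bad triangles.

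**The candidate moves.** Let $D_u=\{v:\tilde x_{uv}>0\}$. Let $N_u$ consist of $u$, its positive neighbors and $D_u$. Put $M=\sum_u|D_u||N_u|$.

Since $\eta$ is nondecreasing, a piece at $u$ is determined by a threshold on $\tilde x_{uv}$ for the negative neighbors $v$. So there are at most $n$ possible pieces at $u$, and all lie inside $N_u$. If one of them violates (1), we return it. Assume from now on that none does.

The variables $\tilde A_{uv}$ with $v\notin D_u$ are constant. Apply Lemma 3.2 to the others, and use the resulting $\mu_J$ in the cluster step at $u$. This changes the expected total gain by $O(\xi)|D_u|^2$. The square of $\sum_v\tilde Z_{uv}$ has nonnegative expectation under $\mu_J$. Under the local distribution we thus have

$$\sum_{v,w\ne u}\mathbb E[\tilde Z_{uv}\tilde Z_{uw}]\ \ge\ -O(\xi/\delta)|D_u|^2.$$

**From gain to surplus.** Since $\delta\le\epsilon/6$,

$$(R+\epsilon)x_e\ge(R+\epsilon/2)\tilde x_e\qquad\text{and}\qquad(\gamma+\epsilon)x_e\ge(\gamma+\epsilon/2)\tilde x_e.$$

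So the surplus of a cluster move is at least its total modified gain. By (1), the surplus of a piece move on $S$ is at least its total modified gain plus

$$\frac\epsilon2\sum_{e\text{ touches }S}\tilde x_e-\xi\,\nu(S).$$

A negative edge inside a piece at $u$ either forms a bad triangle with two positive edges at $u$, or has an endpoint in $D_u$. Summed over all pivots, the expected value of $\nu(S)$ is therefore at most $b+M$.

Define

$$\Lambda=\sum_w\sum_e\tilde x_e\Pr[e\text{ touches the piece at }w].$$

Add up, over all pivots, the expected surplus of the cluster step and $g$ times that of the piece step. By the estimates above, the sum is at least

$$\frac{g\epsilon}2\Lambda-O(\delta+\xi)\,b-O(\xi/\delta)\,M.\tag{8}$$

**Absorbing the errors.** Every edge of a bad triangle touches the piece at the opposite vertex, and the three values $\tilde x_e$ sum to at least $1-3\delta\ge\frac12$. Hence $b\le2\Lambda$.

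If $w\in N_u$, then by (3) the piece at $w$ contains $u$ with probability at least $\delta$. In that event it is touched by every edge $uv$ with $v\in D_u$, and each of these edges has $\tilde x_{uv}\ge\delta$. Every edge is counted from at most two endpoints, so $M\le2\Lambda/\delta^2$.

Choose $\delta$ to be a sufficiently small multiple of $\epsilon$, and $\xi$ a sufficiently small multiple of $\epsilon\delta^3$. Then (8) is nonnegative, so one of the steps has nonnegative expected surplus.

**Finding the move.** Enumerate all pieces. For the cluster steps, enumerate $u$, the set $J$, and every assignment to $J$ of positive probability. Given these, vertices join independently with known rational probabilities. The method of conditional expectations then finds a cluster whose surplus is at least its conditional mean. The best move found has nonnegative surplus. ∎

### Proof of Lemma 4.1

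We distribute the gain among the edges of $F$. Note that an edge of $F$ gains at least $\kappa$ whenever it touches the cluster.

**Edges at the pivot.** An edge outside $F$ gains zero when one of its endpoints is the pivot. An edge of $F$ gains at least $\kappa$.

The remaining gain splits over triangles, with each vertex acting as pivot for the opposite edge. Triangles without an edge of $F$ contribute zero.

**One edge in $F$.** If the other two edges are far, the contribution is zero. Otherwise, let $p$ be the probability assigned to the edge of $F$.

- With two strong edges, the contribution is $\kappa-1+2p$ if that edge is positive, and $\kappa-2+2p$ if it is negative.
- With one strong and one far edge, it is $\kappa-2p$ if that edge is positive, and $\kappa+1-2p$ if it is negative.

For either sign, these triangles give a low edge $\kappa(c+h)-c$ in total. They give a high edge $\kappa(c+h)-h$.

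**Two edges in $F$.** Let their probabilities be $p$ and $p'$. If the third edge is strong, the contribution is

- $2\kappa+2pp'$ if both are positive;
- $2\kappa+2(1-p)(1-p')$ if both are negative;
- $2\kappa+1-2p(1-p')$ if only the first is positive, in which case $p\le\frac12$.

In each case, both edges can receive $\kappa$.

If the third edge is far, the contribution is at least $\kappa(p+p')-pp'$. This is nonnegative when $p,p'\le\frac12$. If instead $p'=1$, say, then that edge is negative. Its own expected gain is then $\sqrt2\,p\ge pp'$, so the contribution is again nonnegative.

**Three edges in $F$.** Consider a pivot whose two edges have probabilities $p$ and $p'$. We claim that the opposite edge gains at least $\kappa/2$ for each of $p,p'$ that is nonzero. Unless $p=p'=\frac12$, this follows from the probability that the opposite edge touches the cluster. If $p=p'=\frac12$, it touches the cluster with probability $\frac34$, and does so without being a disagreement with probability at least $\frac14$. Its gain is then at least $\frac34\kappa+\frac14\ge\kappa$. Thus every high edge can receive $\kappa$ from the triangle.

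Altogether, a low edge receives at least $\kappa(c+h)-c$, and a high edge at least $\kappa(c+h+m)-h$. ∎

### Proof of Lemma 4.2

A *link* is a path $v_0v_1v_2v_3$ of strong edges, taken up to reversal, such that $v_0v_3$ is far. Its *diagonals* are $v_0v_2$ and $v_1v_3$.

Both diagonals lie in $F$. Indeed, $v_0v_2$ is not far, because $v_1$ is a common strong neighbor. It is not strong, because $v_0v_2v_3$ would then be an uncovered bad triangle. The other diagonal is symmetric.

An edge $e\in F$ is a diagonal of exactly $c(e)h(e)$ links. If this number is zero, then $\sigma(e)\ge0$ by definition. Otherwise, split $\sigma(e)$ equally among these links. It remains to show that every link receives a nonnegative amount.

Fix a link. Let $c,h,m,\sigma$ refer to $v_0v_2$, and let $c',h',m',\sigma'$ refer to $v_1v_3$.

We first show that $m\ge c'$. Let $w\neq v_2$ be a common strong neighbor of $v_1$ and $v_3$. Then $w\ne v_0$, since $v_0v_3$ is far. Neither $wv_0$ nor $wv_2$ is far, because of $v_1$. Also $wv_0$ is not strong, since $wv_3$ is strong and $v_0v_3$ is far. So $w$ is counted by $m-1$, which proves $m\ge c'$.

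It follows that $\sigma$ is at least each of

$$\kappa h-(1-\kappa)c\qquad\text{and}\qquad\kappa(c+c')-(1-\kappa)h.$$

Average these two bounds with weights proportional to $\kappa(c+c')$ and $(1-\kappa)c$. Using $(1-\kappa)^2=2\kappa^2$, we obtain

$$\sigma\ \ge\ \frac{h\,[\kappa^2(c+c')-(1-\kappa)^2c]}{c+\kappa c'}=\frac{\kappa^2h\,(c'-c)}{c+\kappa c'}.$$

The symmetric bound holds for $\sigma'$. The link therefore receives

$$\frac{\sigma}{ch}+\frac{\sigma'}{c'h'}\ \ge\ \kappa^2(c'-c)\left(\frac1{c^2+\kappa cc'}-\frac1{c'^2+\kappa cc'}\right)\ \ge\ 0.\qquad∎$$
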